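\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Ruled surfaces and toroidal compactifications]
{Ruled surfaces and the canonical divisor of smooth toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of G.~Di Cerbo and L.~F.~Di Cerbo: if
$(X,D)$ is a smooth toroidal compactification of a ball quotient of dimension
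$n\geq 3$, then $K_X$ is nef and $K_X+\alpha D$ is ample for $0<\alpha<1$. The
argument uses neither the Baily--Borel compactification, nor the positivity of
$K_X+D$, nor any estimate for the hyperbolic metric near the cusps. It also
shows that $K_X\cdot C\geq n-3$ for every rational curve $C\subset X$, a bound
which is sharp for each $n\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Examples found by Hirzebruch \cite{Hir} in 1984 show that closing the cusps of
a complex hyperbolic surface can produce a blown-up Abelian surface, whose
canonical divisor is not nef. Three decades later, G.~Di Cerbo and
L.~F.~Di Cerbo discovered that nefness can never fail in higher dimensions
\cite[Theorem 1.1]{DD17}. The purpose of this paper is to give a simpler proof
of their theorem.

\begin{theorem}[Di Cerbo--Di Cerbo]\label{main}
Suppose that a finite volume complex hyperbolic manifold of dimension $n\geq 3$
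has a smooth toroidal compactification $(X,D)$. Then $K_X$ is nef, and
$K_X+\alpha D$ is ample for every real number $0<\alpha<1$.
\end{theorem}

The original proof contracts a $K_X$-negative extremal ray and classifies the
contraction by results of Wi\'sniewski \cite{Wis}. Each case is then excluded by
bend and break on the Baily--Borel compactification $X^*$. The shortest earlier
proof of nefness known to us is the version of this argument sketched by Bakker
and Tsimerman \cite[Section 4]{BT}. They move a $K_X$-negative rational curve by
Mori's dimension estimate, break it in $X^*$, and conclude by induction. For
$n\geq 6$ they also have an analytic proof of a stronger statement, based on the
volumes of curves in horoballs \cite[Theorem A]{BT}.

Both algebraic arguments need the projective variety $X^*$, which comes from
\cite{BB} for arithmetic lattices and from \cite{SY,Mok} in general. The passage
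from nefness to ampleness in \cite{DD17} needs, in addition, that $K_X+D$ is big,
nef, and positive on the curves not contained in $D$. This is obtained from
Mumford's work \cite{Mum}, or by extending the hyperbolic metric to a current on
$X$ and regularizing it \cite{DD15}.

We replace all of this input by two short computations of intersection numbers.
The first one gives the following statement.

\begin{proposition}\label{noruled}
Let $(X,D)$ be a smooth toroidal compactification of a ball quotient of
dimension $n\geq 2$, and let $S$ be a $\pp^1$-bundle over a smooth projective
curve. Then the image of any morphism $S\to X$ has dimension at most one.
\end{proposition}

Indeed, after a base change, $D$ would otherwise cut out two negative sections
on $S$, and a $\pp^1$-bundle has at most one. On the other hand, a smooth
projective variety of dimension at least three whose canonical divisor is not
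nef always contains a surface which is the image of such a bundle. Thus $K_X$ is
nef. The second computation deduces the ampleness of $K_X+\alpha D$ from the
endpoint $\alpha=0$ of the interval, with no information about the endpoint
$\alpha=1$. The hyperbolic metric is used only on compact subvarieties of
$X\setminus D$.

Let us say precisely what is inherited from earlier work. Like \cite{DD17} and
\cite[Section 4]{BT}, we rely on Mori's theorem on the existence of rational
curves. The idea of playing a family of rational curves against the
hyperbolicity of $X\setminus D$ is due to \cite{DD15,DD17}, and the use of the
dimension estimate in this problem is taken from \cite{BT}. The uniqueness of
the negative section is classical. It underlies the usual proof of bend and
break \cite[Lemma 1.9]{KM}, and it is used in \cite[proof of Theorem 2.3]{DD15}
to show that a two-dimensional $X$ is not itself a $\pp^1$-bundle. Our
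contribution is to make this observation work on $X$ in every dimension, from
the negativity of the normal bundle of $D$, and to derive ampleness directly
from nefness.

With no extra work, the argument gives a quantitative result.

\begin{theorem}\label{degree}
Let $(X,D)$ be as in Theorem \ref{main}. Then $K_X\cdot C\geq n-3$ for every
rational curve $C\subset X$.
\end{theorem}

For $n\geq 4$, the inequality $K_X\cdot C>0$ is in \cite[Lemma 4.7]{BT}.
Memariansorkhabi and Yeung recently used it to prove that $K_X$ is ample for neat
lattices in these dimensions \cite[Theorem A]{MY}. They also constructed, for
every $n$, compactifications containing a rational curve with $K_X\cdot C=n-3$
\cite[Theorem C]{MY}. Hence Theorem \ref{degree} is sharp for every $n\geq 3$.

Section \ref{prelim} lists the properties of $(X,D)$ that we use and collects
some general facts on projective varieties. Section \ref{nefness} contains the
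proofs of Proposition \ref{noruled} and Theorem \ref{main}. In Section
\ref{applications} we prove Theorem \ref{degree}, recover the positivity of
$K_X+D$, and extend the nefness statement to other pairs.

\section{Preliminaries and notations}\label{prelim}

We work over $\cc$, and $\equiv$ denotes numerical equivalence. Subvarieties are
closed and irreducible. A \emph{rational curve} is a curve whose normalization
is $\pp^1$. A \emph{ruled surface} always means a $\pp^1$-bundle over a smooth
connected projective curve.

\subsection{Ball quotients and their compactifications}

Let $\mathcal{H}^n\subset\cc^n$ be the unit ball, $n\geq 2$, and let
$X^o=\mathcal{H}^n/\Gamma$, where $\Gamma\subset\mathrm{PU}(n,1)$ is a torsion
free non-uniform lattice with rotation free parabolic elements. We do not assume
that $\Gamma$ is arithmetic. As in \cite{DD17}, the toroidal compactification of
$X^o$ is a smooth projective variety $X$, and its boundary $D=X\setminus X^o$ is
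a disjoint union of Abelian varieties of dimension $n-1$ with negative normal
bundles. For the construction, see \cite{AMRT,HS,Mok}. We use only the following
four properties.

\begin{itemize}
\item[(P1)] $D$ contains no rational curve, and $(K_X+D)|_D=K_D\equiv 0$.
\item[(P2)] $-D|_D$ is ample.
\item[(P3)] Every holomorphic map $\cc\to X^o$ is constant.
\item[(P4)] $K_{X^o}$ has a smooth Hermitian metric with positive curvature.
\end{itemize}

The first two restate the description of $D$. For (P3), lift the map to the ball
and apply Liouville's theorem. The metric in (P4) is induced by the invariant
volume form of the ball, and its curvature is
$-(n+1)\,i\partial\bar\partial\log(1-|z|^2)>0$.

\subsection{Nef divisors, rational curves and ruled surfaces}

Nothing in this subsection is specific to ball quotients. Let $Y$ be a smooth
projective variety of dimension $n$. We begin with the usual numerical tests for
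positivity, see \cite[Theorem 1.2.23 and Example 1.4.16]{Laz}.

\begin{theorem}[Nakai--Moishezon, Kleiman]\label{nakai}
A $\qq$-divisor $M$ on $Y$ is ample if $M^k\cdot V>0$ for every subvariety $V$
of dimension $k\geq 1$. If $M_1,\dots,M_k$ are nef, then
$M_1\cdots M_k\cdot Z\geq 0$ for every effective $k$-cycle $Z$.
\end{theorem}

Next come two basic results of Mori. For the first see \cite{Mori} or
\cite[Theorem 1.13]{KM}, and for the second see \cite[Theorem II.1.2]{Kol}.

\begin{theorem}[Mori]\label{mori}
\leavevmode
\begin{enumerate}
\item If $K_Y$ is not nef, then $K_Y\cdot C<0$ for some rational curve
$C\subset Y$.
\item Every morphism $f:\pp^1\to Y$ satisfies
$\dim_{[f]}\Hom(\pp^1,Y)\geq n-\deg f^*K_Y$.
\end{enumerate}
\end{theorem}

We also need two elementary facts on surfaces \cite[Chapter III]{Bea}. Let
$p:S\to B$ be a morphism from a smooth projective surface onto a smooth curve,
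with general fiber $\pp^1$, and let $F$ be a fiber.

\begin{itemize}
\item[(S1)] The components of a reducible fiber are smooth rational curves with
negative self-intersection. If there is no reducible fiber, then $S$ is a ruled
surface over $B$.
\item[(S2)] If $S$ is ruled over $B$ and $\sigma$ is a section, then every
divisor on $S$ is numerically a combination of $\sigma$ and $F$. Here $F^2=0$
and $\sigma\cdot F=1$.
\end{itemize}

The next lemma is an instance of the standard principle that rational curves of
minimal degree cannot degenerate, compare \cite[Section II.2]{Kol}. We include a
full proof.

\begin{lemma}\label{ruled}
Suppose that $n\geq 3$ and that $Y$ contains a rational curve $C$ with
$K_Y\cdot C<n-3$. Then there are a ruled surface $S$ and a morphism $g:S\to Y$
with two-dimensional image.
\end{lemma}

\begin{proof}
Fix an ample divisor $A$. Among the rational curves with $K_Y\cdot C<n-3$,
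choose $C$ with $A\cdot C$ minimal, and let $f:\pp^1\to C$ be its normalization.
By Theorem \ref{mori}(2), $[f]$ lies on an irreducible component $H$ of
$\Hom(\pp^1,Y)$ of dimension at least $4$. All the maps in $H$ have the same
$A$-degree, so those with image in $C$ belong to the three-dimensional set
$f\circ\Aut(\pp^1)$. Join $[f]$ to a point outside this set by an irreducible
curve in the quasi-projective variety $H$, and let $B$ be the smooth projective
model of this curve. The evaluation map $\pp^1\times B\dashrightarrow Y$ then
has two-dimensional image.

Resolving its indeterminacy, we obtain a smooth projective surface $S$ with
morphisms $p:S\to B$ and $g:S\to Y$, such that $g_*F\equiv C$ for every fiber
$F$ of $p$. If a $(-1)$-curve is contracted by both $p$ and $g$, we blow it
down, and both morphisms descend. After finitely many steps no such curve is
left. By (S1), it suffices to show that $p$ now has no reducible fiber.

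Suppose that $F=\sum_{j=1}^r a_jF_j$ is a fiber with $r\geq 2$ components. The
cycle $g_*F$ is a non-empty sum of rational curves, and $K_Y\cdot g_*F<n-3$.
Since $n-3\geq 0$, one of these curves, say $g(F_1)$, has $K_Y$-degree less than
$n-3$. By the choice of $C$,
\[
A\cdot g(F_1)\geq A\cdot C=\sum_{j=1}^r a_j\,A\cdot g_*F_j .
\]
Hence $a_1=1$ and $g$ contracts $F_2,\dots,F_r$. These are therefore not
$(-1)$-curves. By (S1) and adjunction, $K_S\cdot F_j=-2-F_j^2$ is at least $-1$
for $j=1$ and at least $0$ for $j\geq 2$. This gives $K_S\cdot F\geq -1$, whereas
adjunction on a general fiber gives $K_S\cdot F=-2$.
\end{proof}

\section{Nefness and ampleness}\label{nefness}

We now return to the pair $(X,D)$. We first exclude ruled surfaces, and then
deduce the two assertions of Theorem \ref{main} in turn.

\begin{proof}[Proof of Proposition \ref{noruled}]
Let $S\to B$ be a ruled surface with fiber $F$, and suppose that $g:S\to X$ has
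two-dimensional image. Fix an ample divisor $A$ on $X$. Then $(g^*A)^2>0$. Also
$g^*A\cdot F>0$, since otherwise $g$ would contract every fiber. So every fiber
maps onto a rational curve, which by (P1) does not lie in $D$. Thus $g^*D$ is an
effective divisor containing no fiber.

We may assume that every component of $g^*D$ is a section. Indeed, it suffices
to pull $S$ back to a finite Galois cover of $B$ whose function field contains
the function fields of these components. By (P3), each fiber meets $g^*D$ in at
least two distinct points, so $g^*D$ contains two distinct sections $\sigma$ and
$\tau$. By (S2), $\sigma-\tau$ is numerically a multiple of $F$. Hence
$(\sigma-\tau)^2=0$, that is,
\[
\sigma^2+\tau^2=2\,\sigma\cdot\tau\geq 0 .
\]
Say $\sigma^2\geq 0$. Then $\sigma$ meets every effective divisor
non-negatively, and in particular $g^*D\cdot\sigma\geq 0$. Since
$g(\sigma)\subset D$, property (P2) forces $g(\sigma)$ to be a point, so that
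$g^*A\cdot\sigma=0$. Writing $g^*A\equiv a\sigma+bF$, we find $b=-a\sigma^2$, and
we reach the contradiction
\[
0<(g^*A)^2=a^2\sigma^2+2ab=-a^2\sigma^2\leq 0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K_X$ were not nef, Theorem \ref{mori}(1) would give a rational curve $C$
with $K_X\cdot C<0\leq n-3$. Lemma \ref{ruled} would then contradict Proposition
\ref{noruled}. Hence $K_X$ is nef.

Let $M=K_X+\alpha D$ with $0<\alpha<1$. As the ample cone is convex, we may
assume that $\alpha$ is rational. By (P1) and (P2), the restriction
$M|_D\equiv(1-\alpha)(-D|_D)$ is ample. A curve not contained in $D$ meets both
$K_X$ and $D$ non-negatively. Therefore $M$ is nef.

By Theorem \ref{nakai}, it remains to check that $M^k\cdot V>0$ for every
subvariety $V\subseteq X$ of dimension $k\geq 1$. If $V\subseteq D$, this holds
because $M|_D$ is ample. If $V\cap D=\emptyset$, then $M^k\cdot V=K_X^k\cdot V$,
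which is positive by (P4) because $V$ is a compact subvariety of $X^o$. In the
remaining case $D\cdot V$ is a non-zero effective $(k-1)$-cycle supported in $D$,
and
\[
M^k\cdot V=M^{k-1}\cdot K_X\cdot V+\alpha\,M^{k-1}\cdot(D\cdot V).
\]
The first term is non-negative because $M$ and $K_X$ are nef. The second is
positive because $M|_D$ is ample.
\end{proof}

\begin{remark}
The hypothesis $n\geq 3$ enters only through Lemma \ref{ruled}. For a
$(-1)$-curve on one of Hirzebruch's surfaces, the lower bound in Theorem
\ref{mori}(2) equals $3$, and the reparametrizations of the curve already account
for it.
\end{remark}

\section{Applications}\label{applications}

So far we have applied Lemma \ref{ruled} only to curves of negative canonical
degree. Its full statement gives the sharp bound announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{degree}]
By Lemma \ref{ruled}, a rational curve with $K_X\cdot C<n-3$ would produce a
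morphism from a ruled surface onto a surface in $X$. Proposition \ref{noruled}
excludes this.
\end{proof}

Next, the known positivity of the log-canonical divisor, from which the proof in
\cite{DD17} starts, becomes a consequence of the theorem when $n\geq 3$.

\begin{corollary}
Let $(X,D)$ be as in Theorem \ref{main}, and let $L=K_X+D$. Then $L$ is nef, and
$L^k\cdot V>0$ for every subvariety $V\not\subseteq D$ of dimension $k\geq 1$. In
particular, $L$ is big.
\end{corollary}

\begin{proof}
The divisor $L$ is numerically trivial on $D$, and $L\cdot C\geq K_X\cdot C\geq 0$
for every curve $C\not\subseteq D$. So $L$ is nef. Since $M=K_X+\frac12 D$ is
ample and the cycle $D\cdot V$ is effective or zero, Theorem \ref{nakai} gives
\[
L^k\cdot V=M^k\cdot V+\frac12\sum_{i=0}^{k-1}L^i\cdot M^{k-1-i}\cdot(D\cdot V)
\geq M^k\cdot V>0 . \qedhere
\]
\end{proof}

Finally, the nefness statement does not depend on the uniformization of $X^o$
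by the ball.

\begin{theorem}
Let $X$ be a smooth projective variety of dimension $n\geq 3$, and let $D$ be an
effective divisor such that $\mathcal{O}_X(-D)$ is ample on $\Supp D$. Suppose
that $\Supp D$ contains no rational curve and that every morphism
$\mathbb{A}^1\to X\setminus\Supp D$ is constant. Then $K_X\cdot C\geq n-3$ for
every rational curve $C\subset X$, and $K_X$ is nef.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{noruled} uses only these hypotheses, since (P3) is
applied there only to algebraic maps. Lemma \ref{ruled} then gives the
inequality, and Theorem \ref{mori}(1) gives the nefness of $K_X$.
\end{proof}

\begin{thebibliography}{AMRT10}

\bibitem[AMRT10]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai,
\emph{Smooth compactifications of locally symmetric varieties}, second edition,
Cambridge University Press, 2010.

\bibitem[BB66]{BB} W. L. Baily, A. Borel, Compactification of arithmetic
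quotients of bounded symmetric domains, \emph{Ann. of Math.} \textbf{84} (1966),
442--528.

\bibitem[BT18]{BT} B. Bakker, J. Tsimerman, The Kodaira dimension of complex
hyperbolic manifolds with cusps, \emph{Compos. Math.} \textbf{154} (2018),
549--564; arXiv:1503.05654.

\bibitem[Bea96]{Bea} A. Beauville, \emph{Complex algebraic surfaces}, second
edition, Cambridge University Press, 1996.

\bibitem[DD15]{DD15} G. Di Cerbo, L. F. Di Cerbo, Effective results for complex
hyperbolic manifolds, \emph{J. Lond. Math. Soc.} \textbf{91} (2015), 89--104;
arXiv:1212.0501.

\bibitem[DD17]{DD17} G. Di Cerbo, L. F. Di Cerbo, On the canonical divisor of
smooth toroidal compactifications, \emph{Math. Res. Lett.} \textbf{24} (2017);
arXiv:1502.06258.

\bibitem[Hir84]{Hir} F. Hirzebruch, Chern numbers of algebraic surfaces: an
example, \emph{Math. Ann.} \textbf{266} (1984), 351--356.

\bibitem[HS96]{HS} C. Hummel, V. Schroeder, Cusp closing in rank one symmetric
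spaces, \emph{Invent. Math.} \textbf{123} (1996), 283--307.

\bibitem[Kol96]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[MY26]{MY} S. Memariansorkhabi, S.-K. Yeung, Rational curves on toroidal
compactifications of Picard modular varieties, arXiv:2610.12071.

\bibitem[Mok12]{Mok} N. Mok, Projective algebraicity of minimal compactifications
of complex-hyperbolic space forms of finite volume, in \emph{Perspectives in
analysis, geometry, and topology}, Progr. Math. 296, Birkh\"auser, 2012,
331--354.

\bibitem[Mor82]{Mori} S. Mori, Threefolds whose canonical bundles are not
numerically effective, \emph{Ann. of Math.} \textbf{116} (1982), 133--176.

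\bibitem[Mum77]{Mum} D. Mumford, Hirzebruch's proportionality theorem in the
non-compact case, \emph{Invent. Math.} \textbf{42} (1977), 239--272.

\bibitem[SY82]{SY} Y.-T. Siu, S.-T. Yau, Compactification of negatively curved
complete K\"ahler manifolds of finite volume, in \emph{Seminar on differential
geometry}, Ann. of Math. Stud. 102, Princeton University Press, 1982, 363--380.

\bibitem[Wi\'s91]{Wis} J. A. Wi\'sniewski, On contractions of extremal rays of
Fano manifolds, \emph{J. Reine Angew. Math.} \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
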